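\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Conical limit sets and porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CL}{\textup{CL}}
\newcommand{\gd}{\textup{gd}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
The sets of divergence of sequences of M\"obius maps of $S^m$ are known to coincide with the conical limit sets of subsets of hyperbolic space. Erd\H{o}s and Piranian characterised the countable ones in $S^2$. We characterise all of them, in every dimension, in terms of porosity. A simpler condition, involving Baire category, settles the case of $F_\sigma$ sets and describes the countable intersections of conical limit sets. We show that the intersection of two sets of divergence need not be a set of divergence, which answers a question of Piranian and Thron from 1957, and we solve two related problems of Crane and Short. We also record the consequences for continued fractions.
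\end{abstract}

\maketitle

\section{Introduction}

A subset of the Riemann sphere is a \emph{set of divergence} if some sequence of M\"obius maps diverges at its points and nowhere else. George Piranian and Wolfgang Thron \cite{PT} were led to these sets by continued fractions, and they asked whether the intersection of two of them is always another. Paul Erd\H{o}s and Piranian \cite{EP} determined the countable sets of divergence. Edward Crane and Ian Short \cite{CS} then showed that the sets of divergence in $S^m$, for any $m\geq1$, are the conical limit sets $\Lambda_c(E)$ of subsets $E$ of the hyperbolic space $H^{m+1}$. Following them, we denote this class by $\CL(m)$.

The first main theorem of \cite{CS}, which extends results of \cite{EP,PT} to all dimensions, places $\CL(m)$ strictly between the $G_\delta$ sets and the $G_{\delta\sigma}$ sets. It also says that $\CL(m)$ contains the $G_{\delta\sigma}$ subsets of a sphere of codimension one, and is not topologically invariant. Short \cite{Sh} later found the Hausdorff dimensions of particular sets of divergence, but we know of no further progress on describing the class or on the intersection problem.

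Our first result is a characterisation of $\CL(m)$. The (upper) \emph{porosity} of a set $F\subseteq S^m$ at a point $x\in S^m$ is
\[
p(F,x)=\limsup_{v\to x}\frac{d(v,F)}{|v-x|}.
\]
It lies in $[0,1]$ when $x\in\overline F$, and is infinite otherwise.

\begin{theorem}\label{T1}
Let $m\geq 1$. A set $A\subseteq S^m$ belongs to $\CL(m)$ if and only if $A$ is a $G_{\delta\sigma}$ set and there are closed sets $F_1,F_2,\dotsc$ covering $S^m\setminus A$, and constants $c_n>0$, such that for each $n$
\begin{equation}\label{E:main}
\{x: 0<p(F_n,x)<c_n\}\ \subseteq\ A\ \subseteq\ \{x: p(F_n,x)>0\}.
\end{equation}
\end{theorem}

Porosity has been used to compare cones of different apertures since the work of Dolzhenko \cite{Do} on cluster sets. Theorem~\ref{T1} is in the spirit of Kolesnikov's description \cite{Ko} of Dolzhenko's exceptional sets by the porosity points of countably many closed sets.

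For a large class of sets the auxiliary sets $F_n$ can be eliminated. The \emph{good points} of a set $P$, in the sense of \cite{EP}, form the set $\gd(P)=\{x:p(P,x)=0\}$. The theorem of Erd\H{o}s and Piranian, extended to all $m$ in \cite[Theorem~1.4]{CS}, amounts to saying that a countable set is in $\CL(m)$ exactly when it has no non-empty subset $P$ with $P\subseteq\gd(P)$. Let us say that $A$ satisfies the \emph{category condition} if
\[
A\cap\overline P\ \text{ is comeagre in $\overline P$ whenever }\ P\subseteq A\cap\gd(P).
\]
Such a set $P$ has no isolated points, so for countable $A$ this is the condition of Erd\H{o}s and Piranian.

\begin{theorem}\label{T2}
The following hold for each $m\geq1$.
\begin{enumerate}
\item An $F_\sigma$ set belongs to $\CL(m)$ if and only if it satisfies the category condition.
\item A set is an intersection of countably many members of $\CL(m)$ if and only if it is a $G_{\delta\sigma\delta}$ set that satisfies the category condition.
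\end{enumerate}
\end{theorem}

It is natural to hope that part (i) holds for all $G_{\delta\sigma}$ sets, which would make $\CL(m)$ closed under finite intersections. This is false.

\begin{theorem}\label{T3}
Let $m$, $m_1$, $m_2$ and $q$ be positive integers.
\begin{enumerate}
\item There are an $F_\sigma$ set $A\in\CL(m)$ and a countable set $D$ such that $A\setminus D\notin\CL(m)$.
\item There are $X\in\CL(m_1)$ and $Y\in\CL(m_2)$, contained in $\R^{m_1}$ and $\R^{m_2}$, such that $X\times Y\notin\CL(m_1+m_2)$.
\item Some intersection of $q+1$ members of $\CL(m)$ is not an intersection of $q$ members of $\CL(m)$.
\item There are a compact metric space $\Omega$ and a $G_{\delta\sigma}$ subset of $\Omega\times S^m$, with sections $Y_\omega$, such that $\{\omega: Y_\omega\in\CL(m)\}$ is neither analytic nor coanalytic.
\end{enumerate}
\end{theorem}

The complement of a countable set is a $G_\delta$ set, so parts (i) and (ii) give negative answers to all three open problems of \cite[\S6]{CS}, the first of which is the question of Piranian and Thron. The examples are explicit. If $\|\cdot\|$ denotes distance to the nearest integer, then
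\begin{equation}\label{E:example}
A_1=\Bigl\{x\in\R:\liminf_{n\to\infty}n\,\|n!\,x\|<\infty\Bigr\}
\end{equation}
is a conical limit set, whereas $A_1\setminus(\Q+\Z e)$ is not.

Theorem~\ref{T1} is less explicit than Theorem~\ref{T2}, and part (iv) shows that some such complication is unavoidable. Membership of $\CL(m)$ cannot be expressed by the existence, or by the non-existence, of a compact set standing in a Borel relation to the parameter $\omega$.

Our last theorem sharpens the topological results of \cite{CS,EP,PT} by identifying what topology alone can decide.

\begin{theorem}\label{T4}
Let $A\subseteq S^m$.
\begin{enumerate}
\item We have $h(A)\in\CL(m)$ for some homeomorphism $h$ of $S^m$ if and only if $A$ is a $G_{\delta\sigma}$ set and $\overline A\setminus A$ is meagre in $S^m$. In that case a comeagre set of homeomorphisms have this property.
\item For $m\geq2$, we have $h(A)\in\CL(m)$ for every homeomorphism $h$ of $S^m$ if and only if $A$ is a $G_\delta$ set.
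\end{enumerate}
\end{theorem}

\section{Background and Definitions}

\subsection{Conical limits}

We denote hyperbolic distance by $\rho$ and put $\N=\{1,2,\dotsc\}$. In the ball model of $H^{m+1}$ we write $(t,v)$ for the point $(1-t)v$, where $0<t<1$ and $v\in S^m$. In the upper half-space model, $(t,v)$ is the point at height $t$ above $v\in\R^m$. In both models we call $t$ the \emph{height}. On the boundary, $B(v,r)$ is an open ball and $d(v,F)$ is the distance to a set, both in the Euclidean metric, with $d(v,\emptyset)=\infty$.

A sequence $(t_n,v_n)$ \emph{converges conically} to a boundary point $x\neq\infty$ if $t_n\to0$ and $|v_n-x|/t_n$ is bounded. Equivalently, it tends to $x$ within bounded hyperbolic distance of a geodesic ray. The set $\Lambda_c(E)$ consists of the conical limits of sequences in $E$. It is the increasing union of the $G_\delta$ sets
\[
\Lambda^k(E)=\bigcap_{n=1}^\infty\ \bigcup\bigl\{B(v,kt):(t,v)\in E,\ t<1/n\bigr\},\qquad k\in\N.
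\]
We use the following facts from \cite{CS}: the operation $\Lambda_c$ commutes with finite unions, and $\CL(m)$ contains every $G_\delta$ set.

The general theory is carried out in the ball model and the examples in the half-space model. In the latter we always discard $\infty$ from $\Lambda_c(E)$, which is harmless by Lemma~\ref{L:trim}. The lemmas of \S\S\ref{SS:porosity} and \ref{SS:basic} have the same proofs in both models. If $A\subseteq\R$ is in $\CL(1)$ then $A\times\R^{m-1}\in\CL(m)$, as we see by replacing $E$ with $E\times\R^{m-1}$.

\subsection{Porosity}\label{SS:porosity}

The number $p(F,x)$ is conformally invariant, depends only on the part of $\overline F$ near $x$, and does not increase when $F$ is enlarged. We call $(t,v)$ a \emph{hole} of $F$ if $B(v,t)\cap F=\emptyset$, and we denote the set of holes by $\Hol(F)$. The next lemma is a version of the description of good points in \cite[\S5.5]{CS}.

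\begin{lemma}\label{L:holes}
If $p(F,x)>1/k$ then $x\in\Lambda^k(\Hol(F))$. Moreover,
\[
\Lambda_c(\Hol(F))=\{x:p(F,x)>0\}.
\]
\end{lemma}
\begin{proof}
If $p(F,x)>1/k$, take $v_i\to x$ with $d(v_i,F)>|v_i-x|/k>0$, and use the holes $(t_i,v_i)$ with $t_i=\min(d(v_i,F),2|v_i-x|/k)$. Conversely, suppose that holes $(t_i,v_i)$ converge conically to $x$. If $x\notin\overline F$ then $p(F,x)=\infty$. Otherwise $v_i\neq x$, and $d(v_i,F)/|v_i-x|\geq t_i/|v_i-x|$ is bounded away from $0$.
\end{proof}

\subsection{Results from descriptive set theory}

We need the following two theorems only for Borel sets.

\begin{theorem*}[Solecki \cite{So}]
Let $\mathcal F$ be a family of closed subsets of a Polish space. An analytic set that cannot be covered by countably many members of $\mathcal F$ contains a $G_\delta$ set that cannot be so covered.
\end{theorem*}

\begin{theorem*}[Hurewicz; see {\cite[21.18]{Ke}}]
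If a coanalytic subset $A$ of a Polish space is not a $G_\delta$ set, then there is a Cantor set $C$ such that $A\cap C$ is countable and dense in $C$.
\end{theorem*}

We also recall that the trees on $\N$ form a compact metrisable space, in which the set of trees with an infinite branch is analytic but not coanalytic \cite[27.1]{Ke}.

\section{Applications to continued fractions}

A complex continued fraction $\mathbf K(a_n|\,b_n)$ determines M\"obius maps $T_n=t_1\circ\dots\circ t_n$, where $t_n(z)=a_n/(b_n+z)$. It \emph{converges classically} if $(T_n(0))$ converges, and its set of divergence is that of $(T_n)$. By \cite[Propositions~1.1 and~4.3]{CS}, the sets of divergence of classically convergent continued fractions are the members of $\CL(2)$ that omit $0$ and $\infty$. Our theorems therefore have the following consequences.

\begin{corollary}
A subset of the Riemann sphere is the set of divergence of a classically convergent continued fraction if and only if it omits $0$ and $\infty$ and satisfies the conditions of Theorem~\ref{T1}.
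\end{corollary}

\begin{corollary}
There are two classically convergent continued fractions whose sets of divergence meet in a set that is not the set of divergence of any sequence of M\"obius maps.
\end{corollary}
\begin{proof}
Take $A$ and $D$ from Theorem~\ref{T3}(i), with $m=2$. The complement of $A$ is infinite, because $A\setminus D$ is not a $G_\delta$ set. After applying a M\"obius map we may assume that $0,\infty\notin A$. Now use the sets $A$ and $\mathbb C\setminus(D\cup\{0\})$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Basic results on conical limit sets}\label{SS:basic}

The first lemma restates the `dune' construction of \cite[\S5.1]{CS}. For a closed set $F$, put
\[
\mathcal N(F)=\{(t,v):d(v,F)<\sqrt t\,\}.
\]

\begin{lemma}\label{L:trim}
For every $E\subseteq H^{m+1}$,
\[
\Lambda_c(E\cap\mathcal N(F))=\Lambda_c(E)\cap F,\qquad
\Lambda_c(E\setminus\mathcal N(F))=\Lambda_c(E)\setminus F.
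\]
\end{lemma}
\begin{proof}
Let $(t_n,v_n)$ converge conically to $x$. If $x\in F$ then $d(v_n,F)=O(t_n)$, so the sequence is eventually in $\mathcal N(F)$. If $x\notin F$ then $d(v_n,F)\to d(x,F)>0$, so it is eventually outside $\mathcal N(F)$.
\end{proof}

Crane and Short proved that membership of $\CL(m)$ can be tested on open covers. We need to test it on closed covers of the complement.

\begin{lemma}\label{L:glue}
Suppose that closed sets $F_1,F_2,\dotsc$ cover $S^m\setminus A$, and that $A\cap F_n\in\CL(m)$ for each $n$. Then $A\in\CL(m)$.
\end{lemma}
\begin{proof}
The complement of $\bigcup F_n$ is a $G_\delta$ subset of $A$; write it as $\Lambda_c(E_0)$. By Lemma~\ref{L:trim} there are sets $E_n$, disjoint from $\mathcal N(F_1\cup\dots\cup F_{n-1})$, with
\[
\Lambda_c(E_n)=(A\cap F_n)\setminus(F_1\cup\dots\cup F_{n-1}).
\]
Let $E=\bigcup_{n\geq0}E_n$. Then $A\subseteq\Lambda_c(E)$. A point $x\notin A$ lies in some $F_k$. It is not a conical limit point of $E_0\cup\dots\cup E_k$, nor of $\bigcup_{n>k}E_n$, which is disjoint from $\mathcal N(F_k)$. Hence $A=\Lambda_c(E)$.
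\end{proof}

In the next lemma the holes of $F$ play the part taken by the extra dimension in \cite[\S5.4]{CS}.

\begin{lemma}\label{L:push}
If $F$ is closed and $W_1,W_2,\dotsc\subseteq\Hol(F)$, then $F\cap\bigcup_k\Lambda_c(W_k)$ belongs to $\CL(m)$.
\end{lemma}
\begin{proof}
The set $E_k=\{(t/k,v):(t,v)\in W_k\}$ has the same conical limit set as $W_k$. If $x\in F$ and $(s,v)\in E_k$ then $|v-x|\geq ks$. So a sequence converging conically to a point of $F$ meets only finitely many of the $E_k$. Thus $F\cap\bigcup_k\Lambda_c(W_k)=F\cap\Lambda_c(\bigcup_kE_k)$, and Lemma~\ref{L:trim} applies.
\end{proof}

\begin{lemma}\label{L:select}
Let $W\subseteq H^{m+1}$, let $R=\Lambda^k(W)$, and let $G\subseteq R$ be a $G_\delta$ set. Then there is a set $W'\subseteq W$ with $R\cap\Lambda_c(W')=G$.
\end{lemma}
\begin{proof}
Write the complement of $G$ as an increasing union of closed sets $C_n$. Let $W_n$ consist of the points of $W\setminus\mathcal N(C_n)$ of height less than $1/n$. For $y\in R\setminus C_n$ there are points $(t,v)\in W_n$ with $y\in B(v,kt)$. Let $s_n(y)$ be the supremum of their heights, and choose one of them, $w_n(y)$, of height greater than $s_n(y)/2$. Put
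\[
V_n=\{w_n(y):y\in R\setminus C_n\},\qquad W'=\bigcup_nV_n.
\]
Clearly $G\subseteq\Lambda^k(W')$.

We claim that no $x\in R$ lies in $\Lambda_c(V_n)$. For $x\in C_n$ this follows from Lemma~\ref{L:trim}. Otherwise let $w_n(x)=(t_0,v_0)$. Every $y\in R\setminus C_n$ in the neighbourhood $B(v_0,kt_0)$ of $x$ has $s_n(y)\geq t_0$, so $w_n(y)$ has height greater than $t_0/2$. If points $w_n(y_i)$ converged conically to $x$, then their heights would tend to $0$ and $y_i$ would tend to $x$, which is impossible.

Now let $x\in R\setminus G$, say $x\in C_N$. By the claim, $x\notin\Lambda_c(V_1\cup\dots\cup V_N)$. The remaining sets $V_n$ are all disjoint from $\mathcal N(C_N)$. Hence $x\notin\Lambda_c(W')$.
\end{proof}

\begin{lemma}\label{L:approx}
Let $F$ be closed, let $Y\subseteq F\setminus\gd(F)$ be a $G_{\delta\sigma}$ set, and let $c>0$. Then there is a set $Z\in\CL(m)$ such that
\[
Y\subseteq Z\subseteq Y\cup\{x\in F:0<p(F,x)<c\}.
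\]
\end{lemma}
\begin{proof}
Write $Y=\bigcup_lG_l$, where each $G_l$ is a $G_\delta$ set, and put $R_k=\Lambda^k(\Hol(F))$. For each $l$ and each integer $k>1/c$, Lemma~\ref{L:select} gives $W_{kl}\subseteq\Hol(F)$ with $R_k\cap\Lambda_c(W_{kl})=R_k\cap G_l$. By Lemma~\ref{L:push}, the set $Z=F\cap\bigcup_{k,l}\Lambda_c(W_{kl})$ is in $\CL(m)$. Each point of $Y$ lies in $R_k$ for all large $k$, so $Y\subseteq Z$. If $x\in Z\setminus Y$ then $x\in\Lambda_c(W_{kl})\setminus R_k$ for some $k$ and $l$, and Lemma~\ref{L:holes} gives $0<p(F,x)\leq1/k<c$.
\end{proof}

A special case extends the known result about spheres of codimension one.

\begin{corollary}\label{C:porous}
If $F$ is closed and $\inf_{x\in F}p(F,x)>0$, then every $G_{\delta\sigma}$ subset of $F$ belongs to $\CL(m)$.
\end{corollary}

\subsection{Proof of Theorem~\ref{T1}}

Suppose first that $A$ satisfies the conditions of the theorem. Apply Lemma~\ref{L:approx} with $F=F_n$, $Y=A\cap F_n$ and $c=c_n$. By \eqref{E:main} the resulting set $Z$ equals $A\cap F_n$. Lemma~\ref{L:glue} now shows that $A\in\CL(m)$.

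Conversely, let $A=\Lambda_c(E)$; this is a $G_{\delta\sigma}$ set. Let $E_n$ be the set of points of $E$ of height less than $1/n$, and put
\[
K_n=S^m\setminus\bigcup_{(t,v)\in E_n}B(v,t).
\]
These closed sets cover $S^m\setminus A$. We fix $n$ with $K=K_n\neq\emptyset$, and enlarge $K$ to a closed set that satisfies \eqref{E:main} with $c_n=1$.

By the basic covering theorem \cite[Theorem~1.2]{He}, there is a set $E'\subseteq E_n$ with two properties. The balls $B(v',t'/2)$, for $(t',v')\in E'$, are pairwise disjoint; and each ball $B(v,t/2)$ with $(t,v)\in E_n$ meets one of them that has $t'\geq t/2$. Let $Q\supseteq K$ be the complement of the union of these disjoint balls. We claim that
\begin{equation}\label{E:Q}
p(Q,x)>0\iff x\in A,\qquad\text{for }x\in K.
\end{equation}

If $x\in K\cap A$, then for some $L$ there are points $(t,v)\in E_n$ of arbitrarily small height with $|v-x|\leq Lt$. The corresponding points $(t',v')\in E'$ satisfy
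\[
t'\leq|v'-x|\leq t'/2+t/2+Lt.
\]
Hence $t'\leq(2L+1)t$ and $|v'-x|\leq(2L+2)t'$. So $x$ is a conical limit of holes $(t'/2,v')$ of $Q$, and $p(Q,x)>0$.

If $x\in K\setminus A$, take any points $y_i\notin Q$ tending to $x$, say $y_i\in B(v_i,t_i/2)$ with $(t_i,v_i)\in E'$. Since $x\in K$, we have $|y_i-x|\geq|v_i-x|/2\geq t_i/2$. Thus $t_i\to0$, and then $|v_i-x|/t_i\to\infty$ because $x\notin A$. By disjointness, the boundary of $B(v_i,t_i/2)$ lies in $Q$. Therefore $d(y_i,Q)\leq t_i=o(|y_i-x|)$. This proves \eqref{E:Q}.

It remains to control the points outside $K$. For each $i\geq0$ choose a finite $4^{-i}$-dense subset of the compact set $\{y\in Q:2^{-i}\leq d(y,K)\leq2^{1-i}\}$. Let $F$ be the union of $K$ and these finite sets. Then $F$ is closed and each point of $F\setminus K$ is isolated, so $p(F,x)\geq1$ for all $x\notin K$. Also $d(y,F)\leq d(y,K)^2$ for $y\in Q$. If $x\in K$, then a nearest point of $Q$ to $v$ lies within $2|v-x|$ of $x$, so
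\[
d(v,Q)\leq d(v,F)\leq d(v,Q)+4|v-x|^2.
\]
Hence $p(F,x)=p(Q,x)$ for $x\in K$. By \eqref{E:Q}, the set $F_n=F$ satisfies \eqref{E:main} with $c_n=1$. \qed

\subsection{Proof of Theorem~\ref{T2}}

The category condition corresponds to keeping only the second inclusion in \eqref{E:main}. The first half of the next proof is a category version of the Cantor set argument in \cite{EP} and \cite[\S5.5]{CS}.

\begin{lemma}\label{L:category}
A Borel set $A$ satisfies the category condition if and only if $S^m\setminus A$ is covered by countably many closed sets $F$ with $A\cap\gd(F)=\emptyset$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of closed sets $F$ with $A\cap\gd(F)=\emptyset$. Let $P\subseteq A\cap\gd(P)$ and $F\in\mathcal F$. If $U$ is open and $P\cap U\subseteq F$, then $P\cap U\subseteq A\cap\gd(F)=\emptyset$. So $F\cap\overline P$ is nowhere dense in $\overline P$. Thus the existence of a cover implies the category condition.

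Suppose there is no cover. By Solecki's theorem, some $G_\delta$ set $G$ disjoint from $A$ is not covered by countably many members of $\mathcal F$. Remove from $G$ all of its relatively open subsets that can be so covered. By second countability, what remains is a non-empty $G_\delta$ set, still denoted by $G$, no non-empty relatively open subset of which can be so covered.

Let $K=\overline G$. If an open ball $U$ meets $G$ then $K\cap\overline U\notin\mathcal F$, so $A$ meets $\gd(K\cap\overline U)\subseteq\gd(K)\cap\overline U$. Hence $P=A\cap\gd(K)$ is a dense subset of $K$, and $P\subseteq\gd(K)=\gd(P)$. But $A\cap K$ is meagre in $K$, so the category condition fails.
\end{proof}

Let $A$ be a countable intersection of conical limit sets. Then $A$ is a $G_{\delta\sigma\delta}$ set. Taken together, the closed sets that Theorem~\ref{T1} provides for these conical limit sets form a cover as in Lemma~\ref{L:category}. This proves necessity in both parts of the theorem. For sufficiency, let $F_1,F_2,\dotsc$ be a cover given by Lemma~\ref{L:category}.

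(i) Write $A=\bigcup_kC_k$ with each $C_k$ closed. Fix $n$, and let $W_k=\Hol(F_n)\cap\mathcal N(C_k)$. Then $\Lambda_c(W_k)=C_k$, by Lemmas~\ref{L:holes} and~\ref{L:trim}. So $A\cap F_n\in\CL(m)$ by Lemma~\ref{L:push}, and $A\in\CL(m)$ by Lemma~\ref{L:glue}.

(ii) Write $A=\bigcap_iY_i$, where each $Y_i$ is a $G_{\delta\sigma}$ set. By Lemma~\ref{L:holes}, $(Y_i\cap F_n)\setminus\gd(F_n)$ is also a $G_{\delta\sigma}$ set. Apply Lemma~\ref{L:approx} to it, with $F=F_n$ and $c=1/l$, and let $Z_{nil}$ be the union of the resulting set with the open set $S^m\setminus F_n$. Then $A\subseteq Z_{nil}\in\CL(m)$. Given $x\notin A$, choose $n$, $i$ and $l$ so that $x\in F_n\setminus Y_i$ and $p(F_n,x)\notin(0,1/l)$. Then $x\notin Z_{nil}$. Hence $A=\bigcap Z_{nil}$. \qed

\subsection{Factorial expansions}

We now prepare for Theorem~\ref{T3}. We work in the half-space model and write points of $\R^m$ as $z=(x,y)$, with $x\in\R$ and $y\in\R^{m-1}$. When $m=1$ the second coordinate is to be ignored.

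Consider expansions $x=\sum_{n\geq1}a_n/n!$ with digits $0\leq a_n\leq n-1$. The \emph{margin} of the $n$th digit is $b_n=\min(a_n,n-1-a_n)$. The \emph{middle digit} $\lfloor(n-1)/2\rfloor$ has the largest possible margin. Let $\Phi$ be the compact set of numbers with $a_1=a_2=0$ and $b_n\geq1$ for all $n\geq3$. These numbers have unique expansions, so we may write $a_n(x)$ and $b_n(x)$. Put
\[
\delta_n(x)=n\,\|(n-1)!\,x\|=n!\;d\bigl(x,\tfrac1{(n-1)!}\Z\bigr).
\]
The terms of an expansion after the $n$th sum to at most $1/n!$, so
\begin{equation}\label{E:margin}
b_n(x)\leq\delta_n(x)\leq b_n(x)+1\qquad(x\in\Phi).
\end{equation}
The set $A_1$ of \eqref{E:example} equals $\{x:\liminf\delta_n(x)<\infty\}$. It is the conical limit set of
\begin{equation}\label{E:lattice}
\bigl\{(1/n!,c):n\geq3,\ c\in\tfrac1{(n-1)!}\Z\bigr\},
\end{equation}
and by \eqref{E:margin} all these points are holes of $\Phi$.

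A \emph{word} $u$ is a finite initial string of digits of a point of $\Phi$. For $j\in\N$, the pair $(u,j)$ is \emph{admissible} if the length $|u|$ is at least $2j+2$. In that case $T(u,j)$ denotes the set of $x\in\Phi$ that begin with $u$ and have $b_n(x)\geq j$ for all $n>|u|$. A \emph{box} is a set $T(u,j)\times B$, where $B$ is a closed ball of positive radius in $\R^{m-1}$. A \emph{sub-box} of a box is a box contained in it.

Given $E\subseteq H^{m+1}$, let $f_n(z)=\rho((1/n!,z),E)$. Then
\begin{equation}\label{E:f}
f_n(z)\geq f_n(z')-n!\,|z-z'|,\qquad\text{and}\qquad f_n(z)\to\infty\ \text{ if }z\notin\Lambda_c(E).
\end{equation}
We say that $E$ \emph{avoids} a box if all points of $E$ of sufficiently small height are holes of that box. A box is \emph{safe} for $E$ if none of its points $z=(x,y)$ with $b_n(x)+f_n(z)\to\infty$ lies in $\Lambda_c(E)$. Both properties pass to sub-boxes.

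\begin{lemma}\label{L:generic}
Suppose that none of the sets $E_1,\dots,E_q$ avoids any sub-box of $T=T(u,j)\times B$. Let $I_1,\dots,I_r$ be infinite subsets of $\N$. (We allow $q=0$ and $r=0$.) Then some $(x,y)\in T$ lies in every $\Lambda_c(E_i)$, has $a_n(x)=j$ for infinitely many $n$ in each $I_s$, and has $b_n(x)\to\infty$ as $n\to\infty$ outside $I_1\cup\dots\cup I_r$.
\end{lemma}
\begin{proof}
Starting from $u$ and $B$, we repeatedly lengthen a word $u'$ and shrink a ball $B'$. At stage $l$, first append middle digits until $(u',j+l)$ is admissible. Next, for each $i$ in turn, choose $(t,v)\in E_i$ with $t<1/l$ such that $B(v,t)$ meets the current box $T(u',j+l)\times B'$. As $B(v,t)$ is open, we can append digits of margin at least $j+l$, and shrink $B'$, so that $(x,y)\in B(v,t)$ whenever $x$ begins with $u'$ and $y\in B'$. Finally, append middle digits, interrupted by a digit $j$ at one position in each $I_s$. The resulting number $x$, together with any point $y$ common to all the balls, has the stated properties.
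\end{proof}

\begin{lemma}\label{L:safe}
Every box that $E$ avoids has a sub-box that is safe for $E$.
\end{lemma}
\begin{proof}
Suppose that $E$ avoids $T(u,j)\times B$. By lengthening $u$ we may assume that $(u,j+2)$ is admissible. Let $B'$ be a closed ball in the interior of $B$. We show that $T(u,j+2)\times B'$ is safe.

Consider a bounded complementary interval of $T(u,j)$, and suppose that the expansions of its endpoints first differ at position $n-1>|u|$. Their digits there are consecutive. At each position $i\geq n$, the left endpoint has digit $i-1-j$ and the right endpoint has digit $j$. Since $\sum_{i\geq n}(i-1)/i!=1/(n-1)!$, the interval is
\begin{equation}\label{E:gap}
(c-r_n,c+r_n),\quad\text{where }c\in\tfrac1{(n-1)!}\Z\ \text{ and }\ r_n=j\sum_{i\geq n}\frac1{i!}<\frac{j+1}{n!}.
\end{equation}

Let $z=(x,y)\in T(u,j+2)\times B'$ lie in $\Lambda_c(E)$. For some $L$ there are points $(t,v)\in E$ of arbitrarily small height with $|v-z|\leq Lt$. Write $v=(v_1,v')$. For small $t$ we have $v'\in B$, so the interval $(v_1-t,v_1+t)$ misses $T(u,j)$. As $x$ lies strictly between the extreme points of $T(u,j)$, for small $t$ this interval lies in one of the intervals \eqref{E:gap}. By \eqref{E:margin}, $|x-c|\geq(j+2)/n!$, and so $Lt\geq|x-v_1|\geq1/n!$. Also $t\leq r_n$. Thus $1/L\leq n!\,t\leq j+1$. It follows that $n\to\infty$ as $t\to0$, while
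\[
b_n(x)\leq n!\,|x-c|\leq(L+1)(j+1)\qquad\text{and}\qquad f_n(z)\leq|\log(n!\,t)|+L
\]
remain bounded. So $b_n(x)+f_n(z)$ does not tend to infinity.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}, parts (i) and (ii)}

Let $(u,j)$ be admissible. For $\sigma\in\N^\N$, let $x(u,j,\sigma)$ be the number with digits
\[
u,\ \underbrace{j+1,\dots,j+1}_{\sigma_1},\ j,\ \underbrace{j+2,\dots,j+2}_{\sigma_2},\ j,\ \underbrace{j+3,\dots,j+3}_{\sigma_3},\ j,\ \dotsc.
\]
The $i$th digit $j$ after $u$ is at position
\begin{equation}\label{E:ni}
n_i=|u|+(\sigma_1+1)+\dots+(\sigma_i+1).
\end{equation}
For a finite sequence $\sigma$ of length $i-1\geq0$, we define $x(u,j,\sigma)$ in the same way up to position $n_{i-1}$, and then repeat the digit $j+i$ for ever. Beyond $u$, the digit $j+i$ occurs only at positions $n\geq2(j+i)+1$. Hence, for $n>|u|$, all these numbers have $b_n=a_n\leq(n-1)/2$. As $\sigma$ ranges over all finite and infinite sequences, they form a compact set $C(u,j)\subseteq T(u,j)\cap A_1$.

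\begin{lemma}\label{L:obstruction}
Let $Y\subseteq A_1\times\R^{m-1}$ and $\beta\in\N^\N$. Suppose that, for all admissible $(u,j)$ and all $y\in\Q^{m-1}$, the point $(x(u,j,\sigma),y)$ lies outside $Y$ when $\sigma$ is finite, and lies in $Y$ when $\sigma$ is infinite with $\sigma_i\geq\beta_i$ for all $i$. Then $Y\notin\CL(m)$.
\end{lemma}
\begin{proof}
Suppose that $Y=\Lambda_c(E)$. No point $(x,y)$ with $b_n(x)\to\infty$ lies in $Y$, so Lemma~\ref{L:generic}, with $r=0$, shows that $E$ avoids some box. By Lemma~\ref{L:safe} there is a safe box $T(u,j)\times B$. Fix $y\in B\cap\Q^{m-1}$.

We choose $\sigma$ recursively. Given $\sigma_1,\dots,\sigma_{i-1}$, the point
\[
z_i=\bigl(x(u,j,(\sigma_1,\dots,\sigma_{i-1})),y\bigr)
\]
is not in $\Lambda_c(E)$. By \eqref{E:f} we can take $\sigma_i\geq\beta_i$ so large that $f_{n_i}(z_i)\geq2i+1$.

Let $x=x(u,j,\sigma)$ and $z=(x,y)\in Y$. The first coordinates of $z$ and $z_i$ have the same digits before position $n_i$, and their digits at that position differ by $i$. So $|z-z_i|\leq(i+1)/n_i!$, and $f_{n_i}(z)\geq i$ by \eqref{E:f}. For $n_{i-1}<n<n_i$ we have $b_n(x)=j+i$. Hence $b_n(x)+f_n(z)\to\infty$. As the box is safe, $z\notin\Lambda_c(E)$, which is a contradiction.
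\end{proof}

Let $A_0$ be the union of all the sets $C(u,j)$. It is an $F_\sigma$ subset of $\Phi\cap A_1$. The points \eqref{E:lattice} are holes of $\Phi$, so $A_0\cap\gd(\Phi)=\emptyset$. Thus $A_0$ has no non-empty subset $P$ with $P\subseteq\gd(P)$, and $A_0\in\CL(1)$ by Theorem~\ref{T2}(i).

Let $D_0=\Q+\Z e$. If $\sigma$ is finite then the digits of $x(u,j,\sigma)$ are eventually constant, so this number is in $D_0$. If $\sigma$ is infinite then $\delta_n(x(u,j,\sigma))$ is unbounded. On the other hand, $\delta_n$ is bounded at each point of $D_0$, because $\|(n-1)!\,e\|\leq2/n$. So $x(u,j,\sigma)\in D_0$ exactly when $\sigma$ is finite.

Part (i) now follows from Lemma~\ref{L:obstruction}, with $A=A_0\times\R^{m-1}$ and $D=D_0\times\Q^{m-1}$. The same lemma shows that $A_1\setminus D_0\notin\CL(1)$, as claimed in the introduction.

For part (ii), let $X=A_0\times\R^{m_1-1}$, and let $Y$ be the $G_\delta$ set $\R^{m_2}\setminus D_0^{m_2}$. Define a linear map of $\R\times\R^{m_1+m_2-1}$ by $M(x,y)=(x,y-(x,\dots,x))$. It preserves conical limit sets, as we see by applying $(t,v)\mapsto(t,Mv)$. Since $D_0+\Q=D_0$, for rational $y$ we have $(x,y)\in M(X\times Y)$ if and only if $x\in A_0\setminus D_0$. By Lemma~\ref{L:obstruction}, $M(X\times Y)$ is not a conical limit set, so neither is $X\times Y$. \qed

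\subsection{Proof of Theorem~\ref{T3}, part (iii)}

Let $I_0,\dots,I_q$ be the residue classes modulo $q+1$ in $\N$, and put
\[
Y_s=\Bigl\{x:\liminf_{n\in I_s}\delta_n(x)<\infty\Bigr\}\times\R^{m-1}.
\]
Restricting \eqref{E:lattice} to $n\in I_s$ shows that $Y_s\in\CL(m)$. Suppose that
\[
Y_0\cap\dots\cap Y_q=\Lambda_c(E_1)\cap\dots\cap\Lambda_c(E_q).
\]
By Lemma~\ref{L:safe}, applied at most $q$ times, there is a box $T_0$ such that, for each $i$, either $T_0$ is safe for $E_i$ or $E_i$ avoids no sub-box of $T_0$.

Say that $(x,y)\in T_0$ has \emph{type} $s$ if $b_n(x)\to\infty$ along $I_s$, while $\liminf a_n(x)<\infty$ along each of the other classes. For a sub-box $T$ of $T_0$, let $S(T)$ be the set of pairs $(s,i)$ such that $T_0$ is safe for $E_i$ and $T\setminus\Lambda_c(E_i)$ contains a point of type $s$. Choose $T=T(u,j)\times B$ so that the finite set $S(T)$ is minimal. Then $S(T')=S(T)$ for every sub-box $T'$ of $T$.

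For each $s$, Lemma~\ref{L:generic} gives a point of type $s$ in $T$ that lies in $\Lambda_c(E_i)$ whenever $T_0$ is not safe for $E_i$. This point is not in $Y_s$, so $(s,i)\in S(T)$ for some $i$. By the pigeonhole principle, some $i$ occurs with two different types. Let $E=E_i$. Then $T$ is safe for $E$, and for \emph{every} class $I_s$, every sub-box of $T$ contains a point $(x,y)\notin\Lambda_c(E)$ with $\liminf_{n\in I_s}a_n(x)<\infty$.

Put $u_0=u$ and $B_0=B$. At stage $l\geq1$, extend $u_{l-1}$ by middle digits to a word $u'$ with $(u',j+l)$ admissible. Choose
\[
z_l=(x_l,y_l)\in\bigl(T(u',j+l)\times B_{l-1}\bigr)\setminus\Lambda_c(E)
\]
and a constant $M_l$ such that $a_n(x_l)\leq M_l$ for infinitely many $n\equiv l\pmod{q+1}$. By \eqref{E:f}, one such position $N_l>|u'|$ has $f_{N_l}(z_l)\geq M_l+2+l$. Let $u_l$ consist of the first $N_l-1$ digits of $x_l$ followed by $j$. Let $B_l\subseteq B_{l-1}$ be a closed ball lying within distance $1/N_l!$ of $y_l$.

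The words and balls determine a point $z=(x,y)\in T$ with $|z-z_l|\leq(M_l+2)/N_l!$. So $f_{N_l}(z)\geq l$, and $b_n(x)\to\infty$ at the positions other than the $N_l$. As $T$ is safe, $z\notin\Lambda_c(E)$. But $a_{N_l}(x)=j$ for all $l$, so $z$ lies in every $Y_s$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{T3}, part (iv)}

For a tree $\tau$ on $\N$, let $\Sigma_\tau$ be the set of $\sigma\in\N^\N$ for which there are $l\geq0$ and an infinite branch $\beta$ of $\tau$ with $\beta_i\leq\sigma_{l+i}$ for all $i$. For fixed $l$ this is a closed condition on $(\tau,\sigma)$, by K\"onig's lemma. Let $\Gamma_\tau=\N^\N\setminus\Sigma_\tau$. For $\Gamma\subseteq\N^\N$ put
\[
Y(\Gamma)=\{x(u,j,\sigma):(u,j)\text{ admissible},\ \sigma\in\Gamma\}\times\R^{m-1}.
\]
The map $\sigma\mapsto x(u,j,\sigma)$ is a homeomorphism from $\N^\N$ onto the $G_\delta$ set $C(u,j)\setminus D_0$. So each of the families $Y(\Sigma_\tau)$ and $Y(\Gamma_\tau)$ is the family of sections of a $G_{\delta\sigma}$ set. We claim that
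\begin{align*}
Y(\Sigma_\tau)\in\CL(m)&\iff\tau\text{ has no infinite branch},\\
Y(\Gamma_\tau)\in\CL(m)&\iff\tau\text{ has an infinite branch}.
\end{align*}
Part (iv) then follows on taking $\Omega$ to be the disjoint union of two copies of the space of trees.

If $\tau$ has no infinite branch then $Y(\Sigma_\tau)=\emptyset$, while $Y(\Gamma_\tau)\notin\CL(m)$ by Lemma~\ref{L:obstruction}. Suppose that $\tau$ has an infinite branch $\beta$. Then $Y(\Sigma_\tau)\notin\CL(m)$ by the same lemma. It remains to show that $Y(\Gamma_\tau)\in\CL(m)$, and for this we may take $m=1$.

Let $\gamma_i=\max(\beta_1,\dots,\beta_i)$. Every $\sigma\in\Gamma_\tau$ has $\sigma_i<\gamma_i$ for infinitely many $i$. Fix an admissible pair $(u,j)$. To each finite sequence $\sigma=(\sigma_1,\dots,\sigma_i)$ with $\sigma_i<\gamma_i$ associate the point $(1/n!,c)$, where $n=n_i$ is given by \eqref{E:ni} and $c$ is the sum of the first $n-1$ terms of the expansion of $x(u,j,\sigma)$. These points form a set $W\subseteq\Hol(\Phi)$. The $G_\delta$ set $G=\{x(u,j,\sigma):\sigma\in\Gamma_\tau\}$ is contained in $\Lambda^{j+2}(W)$.

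We check that $\Lambda_c(W)=\Lambda^{j+2}(W)$. Let $x\in\Lambda_c(W)$, so that $|x-c|\leq L/n!$ for some $L$ and for points $(1/n!,c)\in W$ with $n$ arbitrarily large. Then $x\in C(u,j)$, by compactness. Since $a_n(x)\leq(n-1)/2$, the sum of the first $n-1$ terms for $x$ differs from $c$ by at most $(L+(n+1)/2)/n!$. For large $n$ this is less than $1/(n-1)!$, so the sum equals $c$. Consequently $a_n(x)$ is $j$ or $j+i$, and $a_n(x)\leq L$. The value $j+i$ occurs for only finitely many of these points of $W$: it forces $i\leq L$, the numbers $\sigma_1,\dots,\sigma_{i-1}$ are determined by $x$, and $\sigma_i<\gamma_i$. For the others, $|x-c|\leq(j+1)/n!$. So $x\in\Lambda^{j+2}(W)$.

Lemma~\ref{L:select} now gives $W'\subseteq W$ with $\Lambda_c(W')=G$. Taking the union over all $(u,j)$ and applying Lemma~\ref{L:push} with $F=\Phi$, we find that $Y(\Gamma_\tau)\in\CL(1)$. \qed

\subsection{Proof of Theorem~\ref{T4}}

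(i) Let $A\in\CL(m)$, and let $U$ be the interior of $\overline A$. The set $P=A\cap U$ satisfies $P\subseteq\gd(P)$, so $U\setminus A$ is meagre by Theorem~\ref{T2}. Hence $\overline A\setminus A$ is meagre. The conditions in (i) are topological, so they are necessary.

The homeomorphisms of $S^m$ form a Polish space in the uniform topology. We claim that if $F$ is closed and nowhere dense, then for a comeagre set of $h$ we have $p(h(F),x)\geq1/4$ for all $x$. Let $\mathcal U_l$ be the set of $h$ for which the balls $B(v,4t)$ with $t<1/l$ and $d(v,h(F))>t$ cover $S^m$. This set is open, by compactness, and each $h\in\bigcap_l\mathcal U_l$ has the required property.

To see that $\mathcal U_l$ is dense, take any $h$ and a small $t$. Choose a maximal set of points $v_i$ at mutual distances at least $4t$. The balls $B(v_i,2t)$ are disjoint, and each contains a small closed ball that misses $h(F)$. There is a homeomorphism $g$ that preserves each $B(v_i,2t)$, is the identity elsewhere, and maps the $i$th small ball onto $\overline{B(v_i,t)}$. Then $g\circ h$ lies in $\mathcal U_l$ and is within $4t$ of $h$. This proves the claim.

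Now suppose that $A$ satisfies the conditions in (i). Cover $\overline A\setminus A$ by countably many nowhere dense closed sets $F_n$. By the claim and Corollary~\ref{C:porous}, for a comeagre set of $h$ every set $h(A\cap F_n)$ is in $\CL(m)$. The complement of $h(\overline A)$ is a countable union of closed sets that miss $h(A)$. So $h(A)\in\CL(m)$ by Lemma~\ref{L:glue}.

(ii) Homeomorphic images of $G_\delta$ sets are $G_\delta$ sets, so they are in $\CL(m)$. For the converse it suffices to consider a Borel set $A$ that is not a $G_\delta$ set. By Hurewicz's theorem there is a Cantor set $C$ in which $Q=A\cap C$ is countable and dense. We construct homeomorphisms $h_n$ and increasing countable compact sets $P_n\subseteq h_n(Q)$. Let $h_0$ be the identity, and let $P_0$ be a single point of $Q$.

At step $n$ we treat an isolated point $x$ of $P_n$. Take a small ball $B$ centred on $x$ whose closure contains no other point of $P_n$. Choose points $q_i\in B\cap h_n(Q)$ and $z_i\in B$ such that $|q_i-x|$ and $|z_i-x|$ both decrease strictly to $0$, and $x\in\gd(\{z_1,z_2,\dotsc\})$. There is a homeomorphism $g_n$, equal to the identity outside $B$, that fixes $x$ and maps each $q_i$ to $z_i$. Indeed, a radial homeomorphism corrects the distances from $x$. The directions can then be corrected by rotating each sphere about $x$, continuously in the radius, because $m\geq2$. Put $h_{n+1}=g_n\circ h_n$ and $P_{n+1}=P_n\cup\{z_1,z_2,\dotsc\}$.

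Each point of $P=\bigcup P_n$ remains isolated until it is treated, and we order the steps so that every point is treated eventually. Then $P\subseteq\gd(P)$. If the balls shrink quickly enough, then $h_n$ and $h_n^{-1}$ converge uniformly, so $h_n$ tends to a homeomorphism $h$. Since $g_n$ fixes $P_n$ pointwise, $P\subseteq h(Q)$. The perfect set $\overline P\subseteq h(C)$ contains only countably many points of $h(A)$. Thus $h(A)$ fails the category condition, and $h(A)\notin\CL(m)$. \qed

\medskip
Part (ii) is false for $m=1$. The endpoints of the complementary intervals of the middle-thirds Cantor set, an example used in \cite{CS}, do not form a $G_\delta$ set. However, each of them is isolated on one side, so the image of this set under any homeomorphism of $S^1$ is in $\CL(1)$, by Theorem~\ref{T2}(i).

\section{Open problems}

Theorem~\ref{T2}(ii) describes the countable intersections of conical limit sets, and Theorem~\ref{T3}(iii) shows that the finite intersections form a strictly increasing hierarchy.

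\begin{problem}
For $q\geq2$, is there a geometric description of the intersections of $q$ conical limit sets?
\end{problem}

Crane and Short suggested an arithmetic candidate for a counterexample to the intersection problem. Our examples rely on the independence of factorial digits, and we have not settled their candidate.

\begin{problem}
Let $W$ be the set of numbers in $[0,1]$ that are approximable by rationals to order $3$. Does $W\cap(W+\pi-3)$ belong to $\CL(1)$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{CS} E. Crane and I. Short, \emph{Conical limit sets and continued fractions}, Conform. Geom. Dyn. \textbf{11} (2007), 224--249. References are to the numbering of arXiv:0708.1730.

\bibitem{Do} E. P. Dolzhenko, \emph{Boundary properties of arbitrary functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 3--14.

\bibitem{EP} P. Erd\H{o}s and G. Piranian, \emph{Sequences of linear fractional transformations}, Michigan Math. J. \textbf{6} (1959), 205--209.

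\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Ko} S. V. Kolesnikov, \emph{Singular boundary points of analytic functions}, Mat. Zametki \textbf{28} (1980), 809--820.

\bibitem{PT} G. Piranian and W. J. Thron, \emph{Convergence properties of sequences of linear fractional transformations}, Michigan Math. J. \textbf{4} (1957), 129--135.

\bibitem{Sh} I. Short, \emph{Hausdorff dimension of sets of divergence arising from continued fractions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1371--1385.

\bibitem{So} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic \textbf{59} (1994), 1022--1031.

\end{thebibliography}

\end{document}
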